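\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\Cay}{\mathcal C}
\newcommand{\dd}{\mathsf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of Carleson measures]{Bergman-type operators on Heisenberg
fractals and the rigidity of Carleson measures for Besov--Sobolev spaces on
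the complex ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper has two aims. We first show that the cancellation in Bergman-type
singular integrals of order $1<m<d$ can be completely destroyed by any linear
automorphism of the Heisenberg group that is not a similarity. We then apply
this to the question of whether the $T1$ condition of Volberg and Wick, which
describes the Carleson measures for Besov--Sobolev spaces on the ball of
$\C^d$, can be replaced by a condition of metric nature. It cannot, because
these measures determine the complex structure. If $1<p<\infty$ and
$1<p\sigma<d$, a homeomorphism of the open ball preserves the Carleson
measures for $B_p^\sigma$ exactly when it stays within bounded Bergman
distance of a holomorphic or antiholomorphic automorphism. For $p=2$ this is
the ``difficult range'' $\frac12<\sigma<\frac d2$, and rigidity fails for
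every other $\sigma>0$.
\end{abstract}

\maketitle

\section{Introduction and Statements of results}

Let $d\ge2$ and $n=d-1$. We write $\Omega$ for either the unit ball
$\B\subset\C^d$ or its unbounded model
$\U=\{(z,w)\in\C^n\times\C:\im w>|z|^2\}$. On the respective closures put
$$
\rho(X,Y)=1-\ip XY,\qquad
\rho\big((z,w),(z',w')\big)=\frac{w-\overline{w'}}{2i}-\ip z{z'},
$$
and let $h(X)=\rho(X,X)$ and $B(X,r)=\{Y\in\overline\Omega:|\rho(X,Y)|\le r\}$.
Our subject is the family of Bergman-type operators
$$
T_\mu f(X)=\int\rho(X,Y)^{-m}f(Y)\,d\mu(Y),\qquad m>0.
$$
Volberg and Wick \cite{VW} proved that, on the ball, boundedness in
$L^2(\mu)$ amounts to a growth condition on $\mu$ and a $T1$ condition on
cubes; see also \cite{HM}. The growth condition involves only the
quasi-metric $|\rho|$. We ask how much more the $T1$ condition involves.

To treat all exponents at once we use a factored form of $T_\mu$. Fix
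$1<p<\infty$ and an integer $M>d+m+\frac m{p-1}+1$. With $dV$ denoting volume,
let
$$
\kappa(Y,X)=h(Y)^{M-m}\rho(Y,X)^{-M},\qquad d\nu=h^{m-d-1}\,dV,
$$
$$
S_\mu g(Y)=\int\kappa(Y,X)g(X)\,d\mu(X),\qquad
PG(X)=\int_\Omega\overline{\kappa(Y,X)}\,G(Y)\,d\nu(Y).
$$
Up to a constant, $P$ is a weighted Bergman projection. For a positive
measure $\mu$ on $\Omega$, let $[\mu]$ be the best constant in
$$
\int|PG|^p\,d\mu\le[\mu]\int|G|^p\,d\nu .
$$
By duality, $[\mu]^{1/p}$ is the norm of
$S_\mu:L^{p'}(\mu)\to L^{p'}(\nu)$. On $\U$ the operator $S_\mu^*S_\mu$ is a
constant multiple of $T_\mu$, so for $p=2$ we are measuring the norm of
$T_\mu$.

Write $w=t+i(|z|^2+h)$. In the coordinates $(z,t)$ the boundary of $\U$ is the
Heisenberg group $\Hn$, with
$$
(z,t)\cdot(z',t')=(z+z',\,t+t'+2\im\ip z{z'}),
$$
and $2\rho(x,y)=|z|^2-it$ when $y^{-1}x=(z,t)$. For $x\in\Hn$, let $x^\ve$ be
the point over $x$ with $h=\ve$. For a measure $\mu$ on $\Hn$, let $\mu^\ve$
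be its image under $x\mapsto x^\ve$. Left translations act on $\overline\U$
and preserve $\rho$. The dilation $D_r(z,w)=(\sqrt r\,z,rw)$ multiplies $\rho$
by $r$. A \emph{graded automorphism} of $\Hn$ is a map
$$
L(z,t)=(Az,ct),\qquad \im\ip{Az}{Az'}=c\im\ip z{z'},
$$
with $A$ real linear and $c\ne0$. We extend it to $\U$ by
$L(x^\ve)=(Lx)^{|c|\ve}$. Every such $L$ is bi-Lipschitz. We call $L$ a
\emph{similarity} if $|c|^{-1/2}A$ is unitary or antiunitary.

\begin{theorem}[Main Result]\label{main}
Let $1<m<d$ and $1<p<\infty$, and let $L$ be a graded automorphism that is not
a similarity. There is a probability measure $\mu$ on $\Hn$, with compact
support $E$, such that for all small $\ve>0$:
\begin{itemize}
\item[(a)] $\mu(B(x,r))\approx r^m$ for $x\in E$ and $0<r\le1$;
\item[(b)] $[\mu^\ve]\lesssim(\log\frac1\ve)^{\max(p-2,0)}$;
\item[(c)] $[(\mu')^\ve]\gtrsim(\log\frac1\ve)^{p-1}$ for every probability
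measure $\mu'$ on $L(E)$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(d)] there is $G\in L^p(\nu)$ with bounded support such that
$\re PG(X)\to+\infty$ as $X\in\U$ approaches $L(E)$.
\end{itemize}
\end{theorem}

For $p=2$, the operators $T_{\mu^\ve}$ are thus uniformly bounded. After $L$ is
applied their norm has order $\log\frac1\ve$, which is the bound one gets by
replacing the kernel by its modulus.

Our motivation comes from function theory. For $\sigma>0$, the
Besov--Sobolev space $B_p^\sigma$ consists of the holomorphic functions on
$\B$ with
$$
\|f\|^p=\sum_{j<k}|\nabla^jf(0)|^p+
\int_\B\big|h^{k+\sigma}\nabla^kf\big|^p\,\frac{dV}{h^{d+1}}<\infty,
$$
where $k$ is any integer with $p(k+\sigma)>d$. A measure $\mu$ on $\B$ is
\emph{Carleson} for $B_p^\sigma$ if $B_p^\sigma\subset L^p(\mu)$ continuously.
For $p=2$ these measures have geometric descriptions when $\sigma\ge\frac d2$
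(see \cite{Zhu}) and when $\sigma\le\frac12$ (Arcozzi, Rochberg and Sawyer
\cite{ARS}; see also Tchoundja \cite{Tch}). In between one has the $T1$
condition of \cite{VW}, which is not geometric. It has been known since Ahern
and Cohn \cite{AC} that potential theory with the positive kernel gives the
wrong answer in this range; see also \cite{CV}.

One could still hope for a subtler geometric condition. This is what happened
for the Cauchy integral, where the $T1$ theorem was complemented by curvature
and Tolsa \cite{To} proved invariance under bi-Lipschitz maps. We show that in
the ball the opposite is true. Call a homeomorphism $\Phi$ of $\B$
\emph{bi-Lipschitz} if $|\rho(\Phi X,\Phi Y)|\approx|\rho(X,Y)|$ for all
$X,Y\in\B$, including $X=Y$. Let $\beta$ be the Bergman distance.

\begin{theorem}[Rigidity of Carleson Measures for $B_p^\sigma$]\label{rigid}
Let $1<p<\infty$ and $1<p\sigma<d$. For a homeomorphism $\Phi$ of the open ball
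the following are equivalent:
\begin{itemize}
\item[(a)] a measure $\mu$ is Carleson for $B_p^\sigma$ if and only if
$\Phi_*\mu$ is;
\item[(b)] $\Phi$ is bi-Lipschitz, and $\Phi_*\mu$ is Carleson whenever $\mu$
is;
\item[(c)] $\sup_X\beta(\Phi X,\Psi X)<\infty$ for some holomorphic or
antiholomorphic automorphism $\Psi$ of $\B$.
\end{itemize}
\end{theorem}

No regularity of $\Phi$ is assumed in (a). For $p=2$ the range of $\sigma$ is
sharp.

\begin{theorem}\label{standard}
Let $p=2$. If $0<\sigma<\frac12$ or $\sigma\ge\frac d2$, a homeomorphism of
$\B$ satisfies \textup{(a)} of Theorem \ref{rigid} if and only if it is
bi-Lipschitz. If $\sigma=\frac12$, it satisfies \textup{(a)} whenever it is
bi-Lipschitz both in this sense and in the Euclidean sense.
\end{theorem}

For example, let $\phi$ be a smooth contact diffeomorphism of the sphere and
let $\Phi(r\zeta)=r\phi(\zeta)$. Then $\Phi$ is bi-Lipschitz in both senses.
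It therefore preserves the Carleson measures for $B_2^\sigma$ whenever
$\sigma\notin(\frac12,\frac d2)$. For $\sigma$ inside this interval it does so
only if $\phi$ is a M\"obius map or the conjugate of one.

Consequently, in the difficult range no criterion can be both necessary and
sufficient if it depends on $|\rho|$ and on the Euclidean distance only up to
comparability. This excludes growth conditions, Wolff potentials and
capacities built on these distances, and conditions imposed on an arbitrary
tree of dyadic cubes. Exceptional sets are just as unstable.

\begin{cor}\label{exc}
Let $1<p\le2$ and $1<p\sigma<d$. There are smooth contact diffeomorphisms
$\phi$ of the sphere, arbitrarily $C^\infty$-close to the identity, each with
a compact set $E$ of the following kind. Some $f\in B_p^\sigma$ tends to
infinity at every point of $\phi(E)$, while no $f\in B_p^\sigma$ tends to
infinity at every point of $E$.
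\end{cor}

Two earlier results are close in spirit. Mattila \cite{Ma} showed that a
smooth planar map preserving the sets of zero Favard length must preserve
segments, and deduced that these sets are not the removable ones. Alexis,
Luna-Garcia, Sawyer and Uriarte-Tuero \cite{ALSU} used instability under
bi-Lipschitz maps to exclude bump-type characterizations of two-weight
inequalities. Our passage from Theorem \ref{main} to Theorem \ref{rigid}
follows the pattern of the rigidity proofs of Mostow and Pansu \cite{Pa}. The
measure in Theorem \ref{main} is an average of harmonic measures on analytic
discs. The discs are lacunary products of rotations and translations,
reminiscent of Potapov's products \cite{Po}. The almost orthogonality argument
of Section \ref{upper} is the classical one for operators that annihilate
constants \cite{DJS}.

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for two-sided bounds.
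Constants may always depend on $d$, $m$, $p$ and $M$.

\section{Applications of the Main Theorem: Proofs of Theorems \ref{rigid}
and \ref{standard}}\label{appl}

\subsection{Elementary Estimates for Bergman-type Operators}

Let $z_X=X$ in the ball, and let $z_X$ be the first component of $X$ in $\U$.
In both models,
\begin{gather*}
2\re\rho(X,Y)=|z_X-z_Y|^2+h(X)+h(Y),\\
\rho(Y,X')-\rho(Y,X)=\rho(X,X')-h(X)+\ip{z_Y-z_X}{z_X-z_{X'}}.
\end{gather*}
The first identity gives $h(X)\le2|\rho(X,Y)|$ and
$|\rho(X,X')-h(X)|\le|\rho(X,X')|$. With $\dd=|\rho|^{1/2}$, the second then
gives
\begin{equation}\label{smooth}
|\rho(Y,X')-\rho(Y,X)|\le\dd(X,X')^2+2\,\dd(X,X')\,\dd(Y,X).
\end{equation}
In particular $\dd$ satisfies the triangle inequality. Since
$\cosh^2\beta(X,Y)=|\rho(X,Y)|^2/(h(X)h(Y))$, two points are at bounded
Bergman distance exactly when $h(X)\approx h(Y)\approx|\rho(X,Y)|$.

Let $\G(\mu)=\sup_{X,r}r^{-m}\mu(B(X,r))$. For $\ell\in2^\Z$ let
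$\Omega_\ell=\{\ell/2<h\le\ell\}$. The volume of $B(X,R)\cap\Omega_\ell$ is at
most $CR^d\ell$. Summing over dyadic values of $|\rho(Y,X)|$, we obtain
\begin{gather}
\int|\kappa(Y,X)|\Big(\frac{|\rho(Y,X)|}{h(Y)}\Big)^a d\mu(X)
\lesssim\G(\mu),\qquad a=0,\tfrac12,\label{E1}\\
\int_{\Omega_\ell}|\kappa(Y,X)|\,d\nu(Y)\lesssim
\min\Big(1,\frac\ell{h(X)}\Big)^{M-d}.\label{E2}
\end{gather}
The quantity $[\mu]$ is monotone, homogeneous and countably subadditive in
$\mu$. On $\U$ it is invariant under left translations and under
$J(z,w)=(\bar z,-\bar w)$, and $[D_{r*}\mu]=r^{-m}[\mu]$.

\begin{lemma}\label{basic}
Let $m>0$.
\begin{itemize}
\item[(i)] $\G(\mu)\lesssim[\mu]$.
\item[(ii)] For points $X_k\in\Omega$,
$$
\Big[\sum_kh(X_k)^m\delta_{X_k}\Big]\lesssim
\sup_Y\sum_k\Big(\frac{h(X_k)}{|\rho(Y,X_k)|}\Big)^{m/2}.
$$
\item[(iii)] If a Borel map $\Theta$ satisfies $\beta(X,\Theta X)\le D$ for
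$\mu$-almost every $X$, then $[\Theta_*\mu]\le C_D[\mu]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $B(X_0,r)$ be non-empty, with $r\le2$ if $\Omega=\B$. Choose $Y_0$
with $h(Y_0)\approx r$ and $|\rho(X_0,Y_0)|\lesssim r$. For $X\in B(X_0,r)$,
the function $Y\mapsto\rho(Y,X)/\rho(Y_0,X)$ is holomorphic, and uniformly
bounded on the unit Bergman ball about $Y_0$. By the Schwarz lemma it is
within $1/(10M)$ of $1$ on a concentric Bergman ball $\Delta$ of fixed radius.
Hence $|P\chi_\Delta|\gtrsim1$ on $B(X_0,r)$, while $\nu(\Delta)\approx r^m$.

(ii) By \eqref{E2} and the choice of $M$, the integral of
$|\kappa(Y,X)|(h(X)/h(Y))^{m/(2(p-1))}$ against $d\nu(Y)$ is bounded.
H\"older's inequality gives
$$
|PG(X)|^p\lesssim\int|G(Y)|^p\,|\kappa(Y,X)|
\Big(\frac{h(Y)}{h(X)}\Big)^{m/2}d\nu(Y).
$$
Multiply by $h(X)^m$, use $h(Y)\le2|\rho(Y,X)|$, and sum over $X=X_k$.

(iii) We have $|\rho(Y,\Theta X)|\approx|\rho(Y,X)|$, so by \eqref{smooth}
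$$
|\kappa(Y,\Theta X)-\kappa(Y,X)|\le C_D
\Big(\frac{h(X)}{|\rho(Y,X)|}\Big)^{1/2}|\kappa(Y,X)|.
$$
The right side has bounded integral against $d\nu(Y)$ by \eqref{E2}, and
integral at most $C_D\G(\mu)$ against $d\mu(X)$ by \eqref{E1}. Schur's test
gives
$\|PG\circ\Theta-PG\|^p_{L^p(\mu)}\le C_D\G(\mu)\|G\|^p_{L^p(\nu)}$.
Now apply (i).
\end{proof}

\subsection{Carleson Measures and the Cayley Transform}

Let $m=p\sigma$. It is a standard fact that on the ball $P$ maps $L^p(\nu)$
boundedly onto $B_p^\sigma$, provided $m-d<p(M-d)$; see \cite{Ka, ZZ}. By the
open mapping theorem, $\mu$ is Carleson for $B_p^\sigma$ if and only if
$[\mu]<\infty$.

A biholomorphic map between our domains multiplies $\rho(X,Y)$ by a factor
$j(X)\overline{j(Y)}$, and preserves $h^{-d-1}dV$ up to a constant. It
therefore multiplies $\kappa$ by a function of $X$ times a function of $Y$,
and multiplies $\nu$ by a weight. All these factors are bounded above and
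below wherever $|j|\approx1$. For an automorphism $\Psi$ of $\B$ we have
$|j|\approx1$ everywhere, so $[\Psi_*\mu]\approx[\mu]$. Complex conjugation
does not change $[\mu]$. For the Cayley transform
$$
\Cay:\U\to\B,\qquad \Cay(z,w)=\Big(\frac{2z}{i+w},\frac{i-w}{i+w}\Big),
$$
we have $j=2/(i+w)$, which is comparable to $1$ on bounded sets.

\begin{lemma}\label{cayley}
If a measure $\mu$ on $\U$ is carried by $B(0,1)$, then
$[\Cay_*\mu]\approx[\mu]$.
\end{lemma}

\begin{proof}
Let $W=B(0,4)$. By the preceding remarks, $\chi_WS_\mu$ and
$\chi_{\Cay(W)}S_{\Cay_*\mu}$ have comparable norms. If $Y\notin W$ and
$X\in B(0,1)$, then $|\kappa(Y,X)|\lesssim h(Y)^{M-m}|\rho(Y,0)|^{-M}$. The
$p'$-th power of this majorant has $\nu$-integral $CR^{m-mp'}$ over the shell
$R<|\rho(Y,0)|\le2R$. Hence
\begin{equation}\label{far}
\|\chi_{\U\setminus W}S_\mu\|_{L^{p'}(\mu)\to L^{p'}(\nu)}^p
\lesssim\mu(\U).
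\end{equation}
The same bound holds in the ball, since there
$|\rho(\Cay Y,\Cay X)|\gtrsim1$ and $h^{M-m}\in L^{p'}(\nu)$. By Lemma
\ref{basic}(i), the total mass is controlled both by $[\mu]$ and by
$[\Cay_*\mu]$.
\end{proof}

\subsection{From Homeomorphisms to Bi-Lipschitz Maps}

If $\Phi_*$ takes Carleson measures to Carleson measures, then
\begin{equation}\label{unif}
[\Phi_*\mu]\lesssim[\mu]\qquad\text{for all }\mu .
\end{equation}
Otherwise there would be $\mu_k$ with $[\mu_k]\le2^{-k}$ and
$[\Phi_*\mu_k]\ge k$, and $\sum_k\mu_k$ would give a contradiction.

\begin{prop}\label{bilip}
Let $\sigma>0$. A homeomorphism satisfying \textup{(a)} of Theorem
\ref{rigid} is bi-Lipschitz.
\end{prop}

\begin{proof}
By \eqref{unif}, $[\Phi_*\mu]\approx[\mu]$. Lemma \ref{basic} gives
$[\delta_X]\approx h(X)^{-m}$, so $h(\Phi X)\approx h(X)$.

Let $\Delta$ be the closed unit Bergman ball about $X_0$, and let
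$h_0=h(X_0)$. We claim that $\dd(\Phi X,\Phi X_0)\lesssim\sqrt{h_0}$ on
$\Delta$. Suppose this quantity exceeds $NT\sqrt{h_0}$ somewhere on $\Delta$,
with $N$ and $T$ large. Since $\Delta$ is connected, there are
$X_1,\dots,X_N\in\Delta$ with $\dd(\Phi X_k,\Phi X_0)=kT\sqrt{h_0}$. Put
$\mu=h_0^m\sum_k\delta_{X_k}$. By Lemma \ref{basic}(i), $[\mu]\gtrsim N$. On
the other hand, any $Y$ satisfies $\dd(Y,\Phi X_k)<\frac12T\sqrt{h_0}$ for at
most one $k$. So Lemma \ref{basic}(ii) gives $[\Phi_*\mu]\lesssim1+NT^{-m}$.
This is impossible if $N$, and then $T$, is large enough.

Now let $X,Y\in\B$. Move both points radially inward until their heights are
comparable to $|\rho(X,Y)|$. They are then at bounded Bergman distance. This
produces a chain $X_k$ from $X$ to $Y$, with steps of Bergman length at most
$1$, such that $\sum_k\sqrt{h(X_k)}\lesssim\dd(X,Y)$. The claim and the
triangle inequality give $\dd(\Phi X,\Phi Y)\lesssim\dd(X,Y)$. The same
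argument applies to $\Phi^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

We use two known results about a locally bi-Lipschitz homeomorphism $\phi$
between domains of $\Hn$.
\begin{itemize}
\item[(1)] For almost every $x$, the maps
$y\mapsto D_{1/r}\big(\phi(x)^{-1}\phi(x\,D_ry)\big)$ converge locally
uniformly, as $r\to0$, to a graded automorphism, called the differential of
$\phi$ at $x$ (Pansu \cite{Pa}).
\item[(2)] If the differential is a similarity almost everywhere, then $\phi$
is $1$-quasiconformal, and therefore smooth (Capogna \cite{Ca}, Capogna and
Cowling \cite{CC}).
\end{itemize}

That (c) implies (a) follows from the invariance of $[\mu]$ under $\Psi$ and
from Lemma \ref{basic}(iii), applied to $\Phi\Psi^{-1}$ and to its inverse.
That (a) implies (b) is Proposition \ref{bilip}.

Assume (b). Then $\Phi$ extends to the closed ball, and its boundary map
$\phi$ is bi-Lipschitz for $\dd$. Transfer both maps to $\U$ by $\Cay$, and
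let $L$ be the differential of $\phi$ at some point. Composing with left
translations, which are automorphisms of the ball, we may assume that the
point is $0$ and that $\phi(0)=0$.

Let $\mu$ have compact support in $\U$. Put $\Phi_r=D_{1/r}\Phi D_r$ and
$\phi_r=D_{1/r}\phi D_r$. If $X=x^\ve$ lies in the support and $r$ is small,
then $h(\Phi_rX)\approx\ve$ and $\dd(\Phi_rX,\phi_rx)\lesssim\sqrt\ve$, with
constants independent of $\mu$. Also $\phi_r\to L$ locally uniformly. Hence,
for small $r$, we have $\beta(\Phi_rX,LX)\le D$ on the support, where $D$ does
not depend on $\mu$. Lemma \ref{basic}(iii), Lemma \ref{cayley} and
\eqref{unif} now give
$$
[L_*\mu]\lesssim[\Phi_{r*}\mu]=r^m[\Phi_*D_{r*}\mu]
\lesssim r^m[D_{r*}\mu]=[\mu].
$$
Since $p-1>\max(p-2,0)$, Theorem \ref{main} shows that $L$ is a similarity.

By (2), $\phi$ is smooth in this chart. The hypothesis is unitarily invariant,
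so $\phi$ and $\phi^{-1}$ are smooth on the whole sphere. On each complex
tangent space the derivative of $\phi$ is complex linear or antilinear, and by
connectedness it is of the same type everywhere. After a conjugation we may
assume that $\phi$ is a CR diffeomorphism. By the Hartogs--Bochner theorem,
$\phi$ and $\phi^{-1}$ extend holomorphically to the ball. The extensions map
$\B$ into itself by the maximum principle and are inverse to each other. Thus
$\phi$ is the boundary map of an automorphism $\Psi$.

Finally, let $X\ne0$ and $\zeta=X/|X|$. Both $\Phi X$ and $\Psi X$ have height
comparable to $h(X)$, and both are within $\dd$-distance $C\sqrt{h(X)}$ of
$\phi(\zeta)$. This gives (c). \qed

\subsection{The Standard Ranges and the Exceptional Sets}

\begin{proof}[Proof of Theorem \ref{standard}]
Necessity in the first assertion is Proposition \ref{bilip}. For
$\sigma\ge\frac d2$ the space is the Hardy space or a weighted Bergman space,
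and $\mu$ is Carleson if and only if $\G(\mu)<\infty$ \cite{Zhu}. This
condition is preserved by bi-Lipschitz maps.

For every $\sigma>0$, a measure $\mu$ is Carleson if and only if the kernel
$\re\rho^{-2\sigma}$ defines a bounded operator on $L^2(\mu)$ \cite{ARS, VW}.
For $\sigma<\frac12$ this kernel is comparable to $|\rho|^{-2\sigma}$, because
$\re\rho>0$. For $\sigma=\frac12$ it equals
$$
\frac{|X-Y|^2+h(X)+h(Y)}{2|\rho(X,Y)|^2}.
$$
In both cases the kernel is positive, and the maps in question change it by a
factor bounded above and below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exc}]
Let $L_a(x+iy,t)=(e^ax+ie^{-a}y,\,t)$, where $x,y\in\R^n$. This is a flow of
contact maps, and $L_a$ is not a similarity for $a\neq0$. Cutting off its
contact Hamiltonian, we obtain a contact flow $\phi_a$ on the sphere that
agrees with $\Cay L_a\Cay^{-1}$ on $\Cay(\Hn\cap B(0,1))$ for small $a$.

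Take $\mu$, $E$ and $G$ from Theorem \ref{main} for $L=L_a$, and dilate so
that $E\subset B(0,\frac12)$. By (b) and Lemma \ref{cayley}, the integrals
$\int|f\circ\Cay|^p\,d\mu^\ve$ are bounded as $\ve\to0$ for each
$f\in B_p^\sigma$. By Fatou's lemma, $f$ cannot tend to infinity at every
point of $\Cay(E)$. On the other hand, $G$ has bounded support, so the
transformation rule for $\kappa$ shows that
$\big((i+w)^MPG\big)\circ\Cay^{-1}$ belongs to $P(L^p(\nu))=B_p^\sigma$. By
(d), this function tends to infinity on $\phi_a(\Cay(E))$.
\end{proof}

\section{The beginning of the proof of Theorem \ref{main}. A random analytic
disc}\label{disc}

From now on $\Omega=\U$ and $1<m<d$. Composing $L$ with a dilation, and with
$J$ if necessary, we may assume $c=1$. A complex linear map preserving
$\im\ip\cdot\cdot$ is unitary. So there is a unit vector $\ee\in\C^n$ with
\begin{equation}\label{notlinear}
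A(i\ee)\ne iA\ee .
\end{equation}

\medskip
\noindent\textbf{Plan of the Proof:} We build a measure that looks, at each of
a geometric sequence of scales, like length on the helix
$s\mapsto(e^{is}\ee,vs)$. This helix bounds an analytic disc. So do all the
curves from which our measure is made, and this produces exact cancellation.
The image of the helix under $L$ carries no such cancellation, and each scale
then contributes the same amount to the lower bound. Section \ref{sep} proves
(a), Section \ref{upper} proves (b), and Section \ref{lower} proves (c) and
(d).

\subsection{The Parameters and the Curves}

There are three parameters, chosen in this order: a number $v\ge100$, a small
$\tau>0$, and a large integer $K$. They are fixed in Section \ref{lower}.
Until then we use only that $\tau$ is less than an absolute constant and that
$K$ is large in terms of $\tau$. Put
$$
b=1+\frac2v,\qquad q=(bK)^{1/(m-1)},\qquad r_j=q^{-j},\qquad \la_j=(bq)^j .
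$$
Then
\begin{equation}\label{numerology}
K^{-j}\la_j^{-1}=r_j^m,\qquad \la_jr_j=b^j,\qquad
v+2\sum_{k<j}b^k=vb^j,
\end{equation}
where sums start at $k=0$. Using a cubic grid, choose a set $\Xi$ of $K$
points in the Euclidean ball of radius $\tau$ about $\ee$, with mutual
distances at least $10\sqrt\eta$, where $\eta=c_n\tau^2K^{-1/n}$. Since
$m-1<n$,
$$
\eta q\to\infty\qquad\text{as }K\to\infty .
$$
We assume $\eta\le\frac19$ and $\eta q\ge64$.

For $\xi=(\xi_0,\xi_1,\dots)\in\Xi^{\mathbb N}$ and $\zeta\in\R$, let
$a_k(\zeta)=\sqrt{r_k}\,e^{i\la_k\zeta}\xi_k$ and
$$
\gamma^j_\xi(\zeta)=(0,v\zeta)\cdot(a_0(\zeta),0)\cdots(a_{j-1}(\zeta),0).
$$
The curve $\gamma^j_\xi$ depends only on the \emph{word}
$(\xi_0,\dots,\xi_{j-1})$. These curves converge uniformly to a curve
$\gamma_\xi$, and
\begin{equation}\label{tail}
\dd\big(\gamma_\xi(\zeta),\gamma^j_\xi(\zeta)\big)\le3\sqrt{r_j}.
\end{equation}
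Let $\mathbb P$ be the uniform product probability on $\Xi^{\mathbb N}$. Let
$\mu_\infty$ be the image of $\mathbb P\times d\zeta$ under
$(\xi,\zeta)\mapsto\gamma_\xi(\zeta)$. The measure $\mu$ of Theorem \ref{main}
is the image of $\mathbb P\times\frac12\chi_{[-1,1]}\,d\zeta$, and $E$ is the
image of $\Xi^{\mathbb N}\times[-1,1]$.

\subsection{Exact Cancellation}

\begin{lemma}\label{cancel}
For every $\xi$ and every $Y\in\U$, we have
$\int_\R\rho(\gamma_\xi(\zeta),Y)^{-M}\,d\zeta=0$.
\end{lemma}

\begin{proof}
By the group law, $\gamma_\xi$ has coordinates $z=\sum_ka_k$ and
$t=v\zeta+2\sum_{k<l}\im\ip{a_k}{a_l}$. Therefore
$$
w=t+i|z|^2=v\zeta+i\sum_kr_k|\xi_k|^2
+2i\sum_{k<l}\sqrt{r_kr_l}\,\ip{\xi_l}{\xi_k}\,e^{i(\la_l-\la_k)\zeta}.
$$
Because the frequencies increase, $z$ and $w-v\zeta$ extend to bounded
holomorphic functions in the upper half-plane, continuous up to $\R$. The
function $\im w-|z|^2-v\im\zeta$ is bounded and superharmonic, and it vanishes
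on $\R$. It is therefore non-negative, so the extended map takes values in
$\overline\U$. Thus $\rho(\gamma_\xi(\zeta),Y)$ has real part at least
$h(Y)/2$, and it equals $v\zeta/2i+O(1)$. Cauchy's theorem finishes the proof.
\end{proof}

\section{The Geometry of the Curves: Controlling the Growth}\label{sep}

At scale $r_j$ the curve $\gamma^j_\xi$ is almost a vertical line.

\begin{lemma}\label{vertical}
Let $\zeta'=\zeta+s/\la_j$ and
$(u,\theta)=D_{1/r_j}\big(\gamma^j_\xi(\zeta)^{-1}\gamma^j_\xi(\zeta')\big)$.
Then
$$
|u|\le\frac{4|s|}{b\sqrt q},\qquad
|\theta-vs|\le(3\tau+16q^{-1/2})\,v|s|+\frac{16s^2}{b^2q}.
$$
In particular, $|u|\le2|s|$ and $|\theta|\ge50|s|$ if $|s|\le bq$. For $j=0$
these last two inequalities hold for all $s$.
\end{lemma}

\begin{proof}
For $j=0$ we have $(u,\theta)=(0,vs)$. Let $j\ge1$ and write
$\gamma^j_\xi=(z,t)$. Then
$|\dot z|\le2\sum_{k<j}(b\sqrt q)^k\le4(b\sqrt q)^{j-1}$. Since
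$\la_j\sqrt{r_j}=(b\sqrt q)^j$, the bound on $u$ follows.

Differentiating the formulas for $z$ and $t$, we find
$$
\alpha:=\dot t+2\im\ip{\dot z}z
=v+2\sum_{k<j}b^k|\xi_k|^2+4\sum_{k<l<j}\la_k\re\ip{a_k}{a_l}.
$$
We have $\big||\xi_k|^2-1\big|\le3\tau$ and
$\la_k|a_k||a_l|\le4b^kq^{-(l-k)/2}$. So \eqref{numerology} gives
$|\alpha-vb^j|\le(3\tau+16q^{-1/2})vb^j$. Now
$r_j\theta=t(\zeta')-t(\zeta)+2\im\ip{z(\zeta')}{z(\zeta)}$, and its
derivative in $\zeta'$ is
$$
\alpha(\zeta')+2\im\ip{\dot z(\zeta')}{z(\zeta)-z(\zeta')}.
$$
The second term is at most $2|\zeta'-\zeta|\sup|\dot z|^2$ in modulus.
Integration gives the bound on $\theta$. If $|s|\le bq$, it implies
$|\theta|\ge(0.9v-16)|s|\ge50|s|$.
\end{proof}

\begin{lemma}\label{separation}
Let $x=\gamma_\xi(\zeta)$ and $x'=\gamma_{\xi'}(\zeta')$.
\begin{itemize}
\item[(i)] If $j\ge0$ and $|\rho(x,x')|\le\eta r_j$, then $\xi_k=\xi'_k$ for
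$k\le j$, and $|\zeta-\zeta'|\le1/\la_j$.
\item[(ii)] If $j\ge1$, $1\le R\le\eta q$ and $|\rho(x,x')|\le Rr_j$, then
$\xi_k=\xi'_k$ for $k<j$, and $|\zeta-\zeta'|\le2R/\la_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use induction on $j$. Write $\zeta'=\zeta+s/\la_j$. If $j\ge1$, the
previous step shows that $\gamma^j_\xi=\gamma^j_{\xi'}$ and $|s|\le bq$. So in
all cases the pair $(u,\theta)$ of Lemma \ref{vertical} satisfies
$|u|\le2|s|$ and $|\theta|\ge50|s|$. Let
$$
(z_0,t_0)=D_{1/r_j}\big(\gamma^{j+1}_\xi(\zeta)^{-1}
\gamma^{j+1}_{\xi'}(\zeta')\big)=(-y,0)\cdot(u,\theta)\cdot(y',0),
$$
where $y=e^{i\la_j\zeta}\xi_j$ and $y'=e^{i\la_j\zeta}e^{is}\xi'_j$. By
\eqref{tail}, $\dd((z_0,t_0),0)\le\sqrt\eta+6q^{-1/2}\le2\sqrt\eta$. Hence
$|z_0|\le3\sqrt\eta$ and $|t_0|\le8\eta$. Solving for $(u,\theta)$ gives
$$
u=y+z_0-y',\qquad \theta=t_0+2\im\ip y{z_0}+2\im\ip{y+z_0}u .
$$
Therefore $50|s|\le20\sqrt\eta+6|u|\le20\sqrt\eta+12|s|$, and so
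$|s|\le\sqrt\eta\le1$. It follows that
$$
|\xi_j-\xi'_j|\le|z_0|+|u|+2|s|\le7\sqrt\eta,
$$
which forces $\xi_j=\xi_j'$.

(ii) Part (i) at level $j-1$ shows that the words agree and that $|s|\le bq$.
By \eqref{tail}, $\dd((u,\theta),0)\le\sqrt R+6\le7\sqrt R$. Thus
$50|s|\le|\theta|\le98R$.
\end{proof}

We can now prove (a). Let $j\ge1$. By Lemma \ref{separation}(ii) with $R=4$,
the parameters $(\xi,\zeta)$ of the points in a ball $B(x,r_j)$ share one word
of length $j$, and have $\zeta$ in an interval of length $16/\la_j$. So
$\mu_\infty(B(x,r_j))\le16r_j^m$ by \eqref{numerology}. A ball of radius
$Rr_j$ in $\Hn$, $R\geq1$, is covered by $CR^d$ balls of radius $r_j$. Hence
$\mu_\infty(B(x,r))\lesssim r^m$ for $r\le1$, with a constant depending on
$q$. For $r\ge1$, \eqref{tail} with $j=0$ gives
$\mu_\infty(B(x,r))\lesssim r\le r^m$. Since raising points increases
$|\rho|$, we conclude that
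\begin{equation}\label{growth}
\sup_{\ve>0}\G(\mu_\infty^\ve)<\infty .
\end{equation}
For the lower bound, let $x=\gamma_\xi(\zeta)\in E$. Consider the parameters
with the same word of length $j$ and with $|\zeta'-\zeta|\le1/\la_j$,
$|\zeta'|\le1$. They have mass at least $\frac12r_j^m$. By Lemma
\ref{vertical} and \eqref{tail}, they are mapped into $B(x,Cr_j)$. This proves
(a).

\section{Almost Orthogonality: Controlling $[\mu^\ve]$}\label{upper}

\begin{prop}\label{cotlar}
Let $\omega$ be a positive measure on $\U$ with $\G(\omega)<\infty$ and
$S_\omega1=0$. Then
$\|S_\omega\|^2_{L^2(\omega)\to L^2(\nu)}\lesssim\G(\omega)$.
\end{prop}

\begin{proof}
Let $S_\ell=\chi_{\Omega_\ell}S_\omega$. By \eqref{E1}, \eqref{E2} and Schur's
test, $\|S_\ell\|^2\lesssim\G(\omega)$. Clearly $S_\ell^*S_{\ell'}=0$ for
$\ell\ne\ell'$. Let $\ell'\le\ell$. For $Y\in\Omega_\ell$ and
$Y'\in\Omega_{\ell'}$, the kernel of $S_\ell S_{\ell'}^*$ is
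\begin{align*}
H(Y,Y')&=\int\kappa(Y,X)\,\overline{\kappa(Y',X)}\,d\omega(X)\\
&=\int\big(\kappa(Y,X)-\kappa(Y,Y')\big)\overline{\kappa(Y',X)}\,d\omega(X),
\end{align*}
where the second equality uses $S_\omega1=0$. The first formula, with
\eqref{E2} and \eqref{E1}, gives
$\int_{\Omega_{\ell'}}|H|\,d\nu(Y')\lesssim\G(\omega)$. Next,
$$
\int_{\Omega_\ell}|\kappa(Y,X)-\kappa(Y,Y')|\,d\nu(Y)
\lesssim\Big(\frac{|\rho(X,Y')|}\ell\Big)^{1/2}.
$$
Indeed, if $|\rho(X,Y')|/\ell$ is small, then by \eqref{smooth} the integrand
is at most $C(|\rho(X,Y')|/\ell)^{1/2}|\kappa(Y,X)|$, and we apply \eqref{E2}.
Otherwise \eqref{E2} suffices by itself. The second formula for $H$ and
\eqref{E1} with $a=\frac12$ now give
$\int_{\Omega_\ell}|H|\,d\nu(Y)\lesssim\G(\omega)(\ell'/\ell)^{1/2}$. By
Schur's test,
$$
\|S_\ell S_{\ell'}^*\|\lesssim\G(\omega)(\ell'/\ell)^{1/4},
$$
and the Cotlar--Stein lemma completes the proof.
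\end{proof}

Since $\rho(x^\ve,Y)=\rho(x,Y+(0,i\ve))$, Lemma \ref{cancel} and Fubini's
theorem give $S_{\mu_\infty^\ve}1=0$. By \eqref{growth} and Proposition
\ref{cotlar}, the operators $S_{\mu_\infty^\ve}$ are uniformly bounded from
$L^2$ to $L^2$. So are the operators $S_{\mu^\ve}$, because
$\mu\le\mu_\infty$. By \eqref{E1} they are also uniformly bounded from
$L^\infty$ to $L^\infty$. Interpolation gives (b) for $p\le2$.

Let $p>2$. Choose $R_0$ so that $B(0,R_0)$ carries $\mu^\ve$ for all
$\ve\le1$, and let $W=B(0,4R_0)$. By \eqref{far}, rescaled, the operators
$\chi_{\U\setminus W}S_{\mu^\ve}$ are uniformly bounded on $L^{p'}$. By
\eqref{E2}, $\chi_WS_{\mu^\ve}$ has norm at most $C\log\frac1\ve$ from
$L^1(\mu^\ve)$ to $L^1(\nu)$. Interpolating with the $L^2$ bound, we find that
its norm on $L^{p'}$ is at most $C(\log\frac1\ve)^{1-2/p}$. This proves (b).

\section{The Deformed Helix: Bounding $[(\mu')^\ve]$ from Below}\label{lower}

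\subsection{One Scale}

Let $\Gamma(s)=L(e^{is}\ee,vs)=(y(s),vs)$. Here
$$
y(s)=e^{is}y_++e^{-is}y_-,\qquad y_\pm=\tfrac12\big(A\ee\mp iA(i\ee)\big),
$$
and $y_-\neq0$ by \eqref{notlinear}. If $G$ is bounded and has compact support
in $\U$, then $PG$ is continuous on $\overline\U$ and
\begin{equation}\label{decay}
|PG(X)|\le C_G\,(1+|\rho(X,0)|)^{-M}.
\end{equation}

\begin{lemma}\label{helix}
If $v$ is large enough, there is a bounded function $G_0$ with compact support
in $\U$ such that $F_0=PG_0$ satisfies
$$
\re\sum_{l\in\Z}F_0\big(\Gamma(s+2\pi l)\big)\ge3\qquad\text{for all }s\in\R .
$$
\end{lemma}

\begin{proof}
As $G$ ranges over the bounded functions with compact support, the sums
$\sum_lPG(\Gamma(s+2\pi l))$ form a linear subspace $\mathcal V$ of
$C(\R/2\pi\Z)$. Suppose a complex measure $\omega$ annihilates $\mathcal V$.
Then
$$
\int\sum_l\rho\big(\Gamma(s+2\pi l),Y\big)^{-M}\,d\omega(s)=0
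\qquad\text{for all }Y\in\U .
$$
Write $Y=(z,\,t+iT)$ with $T>|z|^2$. Then
$$
2i\rho(\Gamma(s),Y)=vs+i|y(s)|^2-2i\ip{y(s)}z+iT-t .
$$
For an integer $k\ge1$, multiply the identity by $e^{ikt/v}$ and integrate
over $0\le t\le2\pi v$. The sum over $l$ unfolds into an integral over $\R$.
The residue theorem gives
$$
\int\chi(s)^k\,e^{2k\ip{y(s)}z/v}\,d\omega(s)=0,\qquad
\chi(s)=e^{is}e^{-|y(s)|^2/v},
$$
for all $z\in\C^n$. Take $k=2$ and $z=0$. Also take $k=1$ and differentiate at
$z=0$ in the direction $y_-$. We see that $\omega$ annihilates
$$
\psi=\chi\,\ip y{y_-}-\chi^2\ip{y_+}{y_-}.
$$
By the Hahn--Banach theorem, $\psi$ lies in the closure of $\mathcal V$. As
$v\to\infty$, we have $\psi\to|y_-|^2>0$ uniformly. So for large $v$ some
element of $\mathcal V$ has strictly positive real part, and a multiple of it
has the required property.
\end{proof}

We now fix $v\ge100$ and $G_0$ as in this lemma.

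\subsection{Many Scales}

Let $R\ge1$ be a large number, chosen below, and assume $\eta q\ge16R$. For
$j\ge1$, a \emph{cell} $Q$ of generation $j$ consists of a word of length $j$
and a number
$$
\zeta_Q\in\frac{2\pi}{\la_j}\Z,\qquad|\zeta_Q|\le1+\frac{32R}{\la_j}.
$$
Its center is $g_Q=\gamma^j(\zeta_Q)$, the curve being the one determined by
the word. Let $\Theta_Q$ be the map $X\mapsto L(g_Q)\cdot D_{r_j}X$, and put
$$
G_j=\sum_QG_0\circ\Theta_Q^{-1},\qquad
F_j=PG_j=\sum_QF_0\circ\Theta_Q^{-1},
$$
with sums over the cells of generation $j$. We used that $P$ commutes with
translations and dilations.

Suppose two centers lie in one ball of radius $r_j$. By \eqref{tail} and Lemma
\ref{separation}(ii), applied with $64$ in place of $R$, their words agree and
$|\zeta_Q-\zeta_{Q'}|\le128/\la_j$. Covering larger balls, we get
\begin{equation}\label{count}
\#\{Q:g_Q\in B(x,Tr_j)\}\le C_d\,T^d\qquad(x\in\Hn,\ T\ge1),
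\end{equation}
where $C_d$ does not depend on $R$, $\tau$ or $K$.

\begin{lemma}\label{positive}
One can choose $R$, $\tau$ and $K$ so that $\re F_j(X)\ge1$ whenever $j\ge1$,
$x\in E$ and $|\rho(X,Lx)|\le r_{j+1}$.
\end{lemma}

\begin{proof}
Let $x=\gamma_\xi(\zeta)$ with $|\zeta|\le1$. Put
$s_Q=\la_j(\zeta-\zeta_Q)$. Call $Q$ \emph{near} if its word is
$(\xi_0,\dots,\xi_{j-1})$ and $|s_Q|\le32R$. For the near cells, $s_Q$ runs
exactly once through the points of $\la_j\zeta+2\pi\Z$ in $[-32R,32R]$.

If $|\rho(g_Q,x)|\le Rr_j$, then \eqref{tail} and Lemma \ref{separation}(ii),
applied with $16R$, show that $Q$ is near. So every other cell has
$|\rho(g_Q,x)|>Rr_j$. For $R$ large in terms of $L$, such a cell satisfies
$$
|\rho(\Theta_Q^{-1}X,0)|=\frac{|\rho(X,Lg_Q)|}{r_j}\ge
c_L\frac{|\rho(x,g_Q)|}{r_j}.
$$
By \eqref{decay} and \eqref{count}, these cells contribute at most $CR^{d-M}$
to $|F_j(X)|$. Likewise, the terms with $|s+2\pi l|>32R$ in the series of
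Lemma \ref{helix} contribute at most $CR^{1-M}$. The constants do not depend
on $\tau$ or $K$. Fix $R$ so that both errors are at most $\frac12$.

Let $Q$ be near. Since $e^{i\la_j\zeta_Q}=1$, we have
$$
D_{1/r_j}\big(g_Q^{-1}\gamma^{j+1}_\xi(\zeta)\big)
=(u,\theta)\cdot(e^{is_Q}\xi_j,0),
$$
where $(u,\theta)$ is as in Lemma \ref{vertical} with $s=s_Q$. As $\tau\to0$
and $q\to\infty$, this point approaches $(e^{is_Q}\ee,vs_Q)$, uniformly in
$j$, $x$ and $Q$. By \eqref{tail} and the assumption on $X$, the image of this
point under $L$ is within $\dd$-distance $C_Lq^{-1/2}$ of $\Theta_Q^{-1}X$.
Hence $\Theta_Q^{-1}X$ approaches $\Gamma(s_Q)$ uniformly. There are at most
$CR$ near cells, and $F_0$ is continuous. So for small $\tau$ and then large
$K$,
$$
\sum_{Q\text{ near}}\big|F_0(\Theta_Q^{-1}X)-F_0(\Gamma(s_Q))\big|\le1 .
$$
Lemma \ref{helix} now gives $\re F_j(X)\ge3-\frac12-\frac12-1=1$.
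\end{proof}

All parameters are now fixed, and constants may depend on them. By
\eqref{numerology} there are at most $Cr_j^{-m}$ cells of generation $j$. By
\eqref{count} the supports of the functions $G_0\circ\Theta_Q^{-1}$ have
bounded overlap, and each has $\nu$-measure $Cr_j^m$. Thus
$\|G_j\|_{L^p(\nu)}\lesssim1$. Since $G_j$ is supported where $h\approx r_j$,
\begin{equation}\label{lp}
\Big\|\sum_jc_jG_j\Big\|_{L^p(\nu)}^p\lesssim\sum_j|c_j|^p .
\end{equation}

To prove (c), let $N\approx\log\frac1\ve$ be the largest integer with
$\ve\le r_{N+1}$, and let $G=G_1+\dots+G_N$. By Lemma \ref{positive},
$\re PG\ge N$ at $(Lx)^\ve$ for every $x\in E$. By \eqref{lp},
$\|G\|_{L^p(\nu)}^p\lesssim N$. Hence $[(\mu')^\ve]\gtrsim N^{p-1}$ for every
probability measure $\mu'$ on $L(E)$.

To prove (d), let $G=\sum_{j\ge1}G_j/j$. It has bounded support, and it
belongs to $L^p(\nu)$ by \eqref{lp}. For $X\in\U$ put
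$\Delta=\min_{x\in E}|\rho(X,Lx)|$. By Lemma \ref{vertical} and \eqref{tail},
every center of generation $j$ lies in $B(x,Cr_j)$ for some $x\in E$. So
\eqref{decay} and \eqref{count} give
$|F_j(X)|\lesssim\min(1,r_j/\Delta)^{M-d}$. We use this bound when
$r_{j+1}<\Delta$, and Lemma \ref{positive} otherwise. The result is
$$
\re PG(X)\ge\sum_{j\ge1:\ r_{j+1}\ge\Delta}\frac1j-C,
$$
which tends to $+\infty$ as $\Delta\to0$. The proof of Theorem \ref{main} is
complete. \qed

\section{Concluding Remarks}

Both ends of the range are visible in the construction. The condition $m>1$
allows each curve to branch into many curves, which compensates for the growth
of the density of a single curve at small scales. The condition $m<d$ leaves
enough room to keep the branches apart.

Our answer to the question of a geometric characterization is a negative one,
and we offer no substitute for the $T1$ condition. What Theorem \ref{rigid}
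shows is that any substitute must, like that condition, use the complex
structure itself. We also leave one case of the classification for $p=2$
unsettled. For the Drury--Arveson space, $\sigma=\frac12$, every homeomorphism
preserving the Carleson measures is bi-Lipschitz, and the radial extension of
every smooth contact diffeomorphism preserves them. We have not determined the
exact group.

\end{document}
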